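\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pg}{\mathbf{P}}
\newcommand{\Ex}{\mathbb{E}_{x_0}}
\newcommand{\Px}{\mathbb{P}_{x_0}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of strong disorder for exponentially recurrent
directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a directed polymer built on a countable Markov chain whose
return time has an exponential moment. Carmona, Guerra, Hu and Mejane
showed that the free energy exists at high temperature, that the
finite-volume free energy is monotone, and that the normalized partition
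function decays exponentially at every temperature. We give short and
mutually independent proofs of these three facts. They use neither
concentration of measure nor integration by parts, and the environment
need not be infinitely divisible.
\end{abstract}

\section{Introduction}

A directed polymer is a random path whose law is reweighted by the values
it collects in a space-time random field. We work in the setting of
Carmona, Guerra, Hu and Mejane \cite{CGHM}:
\begin{itemize}
\item The path $S=(S_n)_{n\ge0}$ is an irreducible Markov chain on a
countable set $\Sigma$. Under $\Px$ it starts from $x_0$.
\item The environment $(g(i,x),\,i\ge1,\,x\in\Sigma)$, with law $\Pg$,
consists of independent copies of a non-constant real variable $g$. For
some $\beta_0\in(0,\infty]$,
\begin{equation}\label{mgf}
\lambda(\beta)=\log\E[e^{\beta g}]<\infty
\qquad\text{whenever }|\beta|<\beta_0 .
\end{equation}
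\item For $0\le\beta<\beta_0$, the energy, the normalized partition
function and the finite-volume free energy are
\begin{gather*}
H_n(S)=\sum_{i=1}^n g(i,S_i),\qquad
Z_n(\beta)=\Ex\big[e^{\beta H_n(S)-n\lambda(\beta)}\big],\\
p_n(\beta)=\frac1n\,\E[\log Z_n(\beta)].
\end{gather*}
\end{itemize}

The sequence $Z_n(\beta)$ is a positive martingale. The disorder is called
\emph{weak} if its limit is positive and \emph{strong} if its limit is
zero. Which case occurs, and at what speed, depends on the chain:
\begin{itemize}
\item For the simple random walk on $\mathbb Z^d$, the disorder is weak if
$d\ge3$ and $\beta$ is small \cite{IS,Bo}, while $Z_n(\beta)$ decays
exponentially for all $\beta>0$ if $d=1$ \cite{CV} or $d=2$ \cite{La}.
\item For positive recurrent chains on locally finite graphs, Cosco,
Seroussi and Zeitouni \cite{CSZ} prove strong disorder for all $\beta>0$,
and show by an example that the decay need not be exponential.
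\end{itemize}

Let $\tau=\inf\{n\ge1:S_n=x_0\}$. The hypothesis of \cite{CGHM}, which
implies positive recurrence, is that for some $\kappa>0$,
\begin{equation}\label{EM}\tag{EM}
M=\Ex[e^{\kappa\tau}]<\infty .
\end{equation}
Our purpose is to give a simpler proof of the following result. For
infinitely divisible $g$, it is Theorem~1 of \cite{CGHM}.

\begin{theorem}\label{main}
Assume \eqref{mgf} and \eqref{EM}.
\begin{itemize}
\item[(a)] If $\beta>0$ is small enough, then $p_n(\beta)$ has a finite
limit $p(\beta)$, and $\frac1n\log Z_n(\beta)\to p(\beta)$ almost surely
and in $L^1$.
\item[(b)] For each $n\ge1$, $p_n$ is non-increasing on $[0,\beta_0)$.
\item[(c)] For each $\beta\in(0,\beta_0)$ there is a constant $r>0$ such
that
\[
\limsup_{n\to\infty}p_n(\beta)\le-r
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac1n\log Z_n(\beta)\le-r\quad\text{a.s.}
\]
\end{itemize}
\end{theorem}

In \cite{CGHM}, part (a) is obtained by stopping the polymer at its $n$-th
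return to $x_0$, defining the free energy through an implicit equation,
and going back to deterministic times. This uses three concentration
estimates adapted from \cite{CSY}. Part (b) comes from an integration by
parts formula for infinitely divisible laws. Part (c) is proved for small
$\beta$ by differentiating a Varadhan-type limit, and is then completed by
(b) and concentration. We know of no other proof of (a) or (c) in this
setting. For (b), Comets and Yoshida \cite{CY} later gave an argument on
$\mathbb Z^d$ which needs no infinite divisibility: they differentiate in
$\beta$ and apply the FKG inequality.

For (a), we cut the path once, at its last visit to $x_0$. Kingman's
theorem handles the part before the cut, and a first moment bound handles
the rest. Applying Kingman's theorem to paths with a pinned endpoint is
standard; see for instance Alexander and Y{\i}ld{\i}r{\i}m
\cite[Section~2]{AY}, who then release the endpoint by concentration. The
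last-visit decomposition is familiar from pinning models \cite{Gi}. Our
proof of (b) is a derivative-free form of the argument of \cite{CY}; see
also \cite{Ng} for the underlying convex ordering. For (c), we keep from
\cite{CGHM} the idea of subtracting a centered linear function of the
environment before using Jensen's inequality, which is also akin to the
change of measure in \cite{La}. We let this function involve only the site
$x_0$, and give it its own small parameter. A single Chernoff bound then
yields both assertions of (c), directly at every $\beta$.

The sections are arranged as follows:
\begin{itemize}
\item Section~2 draws two consequences from \eqref{EM}: the existence of
the free energy, and an estimate on the number of visits to $x_0$.
\item Section~3 compares two tilts of the environment and deduces the
monotonicity of $p_n$.
\item Section~4 proves the exponential decay and completes the proof of
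Theorem~\ref{main}.
\end{itemize}

Adding a constant to $g$ does not change $Z_n(\beta)$, so we take
$\E[g]=0$ throughout. Then $\lambda\ge0$ and $\lambda'(0)=0$, and
$\lambda'>0$ on $(0,\beta_0)$ by strict convexity.

\section{Exponential moments and the free energy}

Fix $\beta\in[0,\beta_0)$. For $0\le k\le n$ and an event $A$ concerning
the chain, put
\[
Y_{k,n}(A)=\Ex\Big[\exp\Big(\beta\sum_{i=1}^{n-k}g(k+i,S_i)\Big)\one_A\Big].
\]
We write $Y_{k,n}$ when there is no restriction on the path, so that
$Z_n(\beta)=e^{-n\lambda(\beta)}Y_{0,n}$.

\begin{theorem}\label{free}
If $\lambda(\beta)\le\kappa$, there is a constant
$\gamma\in[0,\lambda(\beta)]$ such that $\frac1n\log Y_{0,n}\to\gamma$
almost surely and in $L^1$.
\end{theorem}

We shall quote two classical results.
\begin{itemize}
\item \emph{The renewal theorem} \cite[Chapters XIII and XV]{Fe}. If an
irreducible positive recurrent chain has period $q$, then
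$\Px(S_{jq}=x_0)\to q/\Ex[\tau]>0$ as $j\to\infty$.
\item \emph{Kingman's theorem} \cite{Ki}. Let $T$ be an ergodic
measure-preserving map of a probability space. Let $(f_j)_{j\ge1}$ be
integrable, with $f_{i+j}\ge f_i+f_j\circ T^i$ and
$\sup_j\E[f_j]/j<\infty$. Then $f_j/j\to\sup_i\E[f_i]/i$ almost surely.
\end{itemize}
We also record some elementary bounds.

\begin{lemma}\label{elem}
{\rm(i)} Let $Y=Y_{k,n}(A)$. Then $\E[Y]=e^{(n-k)\lambda(\beta)}\Px(A)$.
If $\Px(A)>0$, then $\log Y$ is integrable and
\[
\E[1/Y]\le\frac{e^{(n-k)\lambda(-\beta)}}{\Px(A)},\qquad
\E[\log Y]\ge\log\Px(A).
\]
{\rm(ii)} For any random variables $X_n\ge0$, almost surely
\[
\limsup_{n\to\infty}\frac1n\log X_n\le
\limsup_{n\to\infty}\frac1n\log\E[X_n].
\]
\end{lemma}

\begin{proof}
(i) The identity is Fubini's theorem. For the inequalities, apply Jensen's
inequality under $\Px(\,\cdot\mid A)$, to $1/y$ and to $\log y$, and
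average over the environment. Integrability follows from
$|\log Y|\le Y+1/Y$.

(ii) By Markov's inequality and the Borel--Cantelli lemma, almost surely
$X_n\le n^2\,\E[X_n]$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Consider the paths which end at $x_0$, and those which do not come back to
it:
\[
W_{k,n}=Y_{k,n}(S_{n-k}=x_0),\qquad R_{k,n}=Y_{k,n}(\tau>n-k).
\]
The Markov property at time $k$ gives
\begin{equation}\label{markov}
W_{0,n}\ge W_{0,k}W_{k,n},\qquad
Y_{0,n}\ge W_{0,k}Y_{k,n},\qquad
Y_{0,n}=\sum_{k=0}^nW_{0,k}R_{k,n}.
\end{equation}
In the sum, $k$ is the time of the last visit to $x_0$ in $[0,n]$.

Let $q$ be the period of the chain. By the renewal theorem, there are
$\delta>0$ and a positive multiple $d$ of $q$ such that
\begin{equation}\label{renewal}
\Px(S_\ell=x_0)\ge\delta
\qquad\text{for every multiple $\ell\ge d$ of $q$.}
\end{equation}
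By Lemma~\ref{elem}(i) and Jensen's inequality, $f_j=\log W_{0,jd}$ is
integrable, with $\log\delta\le\E[f_j]\le jd\,\lambda(\beta)$. The shift
$T$ of the environment by $d$ time units is ergodic, and
$f_{i+j}\ge f_i+f_j\circ T^i$ by \eqref{markov}. Kingman's theorem
provides a constant $\gamma\in[0,\lambda(\beta)]$ such that
\begin{equation}\label{pinned}
\frac1{jd}\log W_{0,jd}\longrightarrow\gamma\qquad\text{a.s.}
\end{equation}
Write $m=\lfloor n/d\rfloor$.

\medskip\noindent\textbf{Upper bound.}
Only multiples $k$ of $q$ contribute to the sum in \eqref{markov}. For
such a $k$, let $k'$ be the multiple of $d$ lying in $[k+d,k+2d)$. Since
$W_{0,k}\le W_{0,k'}/W_{k,k'}$,
\[
Y_{0,n}\le\Big(\max_{1\le j\le m+2}W_{0,jd}\Big)
\Big(\sum_{0\le k\le n,\ q\mid k}\frac1{W_{k,k'}}\Big)
\Big(\sum_{k=0}^nR_{k,n}\Big).
\]
By Lemma~\ref{elem}(i), \eqref{renewal} and the assumption
$\lambda(\beta)\le\kappa$,
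\[
\E[1/W_{k,k'}]\le e^{2d\lambda(-\beta)}/\delta,\qquad
\E[R_{k,n}]\le e^{\kappa(n-k)}\,\Px(\tau>n-k)\le M .
\]
So both sums have mean $O(n)$, and by Lemma~\ref{elem}(ii) they are almost
surely at most $e^{o(n)}$. By \eqref{pinned}, and because $\gamma\ge0$,
the maximum is almost surely at most $e^{\gamma n+o(n)}$. Hence
$\limsup\frac1n\log Y_{0,n}\le\gamma$ a.s.

\medskip\noindent\textbf{Lower bound.}
We have $Y_{0,n}\ge W_{0,md}Y_{md,n}$ and
$\E[1/Y_{md,n}]\le e^{d\lambda(-\beta)}$. Lemma~\ref{elem}(ii), applied to
$1/Y_{md,n}$, and \eqref{pinned} give
$\liminf\frac1n\log Y_{0,n}\ge\gamma$ a.s.

\medskip\noindent\textbf{Convergence in $L^1$.}
By Jensen's inequality and Lemma~\ref{elem}(i),
\[
\E\big[e^{|\log Y_{0,n}|/n}\big]
\le\E[Y_{0,n}]^{1/n}+\E[1/Y_{0,n}]^{1/n}
\le e^{\lambda(\beta)}+e^{\lambda(-\beta)} .
\]
Thus $(\frac1n\log Y_{0,n})_{n\ge1}$ is uniformly integrable.
\end{proof}

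In Section~4, the chain will enter only through the following bound on the
number of visits $N_n=\sum_{i=1}^n\one_{\{S_i=x_0\}}$. Note that
$\log M\ge\kappa>0$.

\begin{lemma}\label{visits}
For all $a\ge0$ and $n\ge1$,
\[
\Ex[e^{-aN_n}]\le(1+M)\exp\Big(-\frac{\kappa a}{a+\log M}\,n\Big).
\]
\end{lemma}

\begin{proof}
Let $s=\kappa n/(a+\log M)$ and $j=\lceil s\rceil$. The time $\tau_j$ of
the $j$-th return to $x_0$ is a sum of $j$ independent copies of $\tau$.
Either $N_n\ge j$ or $\tau_j>n$, so
\[
\Ex[e^{-aN_n}]\le e^{-aj}+\Px(\tau_j>n)
\le e^{-as}+M^{s+1}e^{-\kappa n}=(1+M)e^{-as}.\qedhere
\]
\end{proof}

\section{Stochastic comparison for tilted laws}

Raising $\beta$ pushes the tilted environment upwards along the path, in
the following sense.

\begin{lemma}\label{compare}
Let $0\le\alpha<\beta<\beta_0$ and fix a path $S$. If $F\ge0$ is a
measurable function of the environment, non-increasing in each $g(i,x)$,
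then
\[
\E\big[e^{\beta H_n(S)-n\lambda(\beta)}F\big]\le
\E\big[e^{\alpha H_n(S)-n\lambda(\alpha)}F\big].
\]
\end{lemma}

\begin{proof}
Let $Q_\beta(du)=e^{\beta u-\lambda(\beta)}\,\Pg(g\in du)$. The signed
measure $Q_\beta-Q_\alpha$ has total mass zero. It is non-positive to the
left of the point $(\lambda(\beta)-\lambda(\alpha))/(\beta-\alpha)$ and
non-negative to its right. Hence
$Q_\beta((t,\infty))\ge Q_\alpha((t,\infty))$ for all $t$, and the
quantile coupling gives variables $U\ge V$ with laws $Q_\beta$ and
$Q_\alpha$.

The left-hand side in the lemma is the mean of $F$ when the $n$ variables
$g(i,S_i)$, $1\le i\le n$, are replaced by independent copies of $U$. The
right-hand side is its mean when they are replaced by the corresponding
copies of $V$. The monotonicity of $F$ gives the inequality.
\end{proof}

\begin{proposition}\label{mono}
If $0\le\alpha<\beta<\beta_0$, then $p_n(\beta)\le p_n(\alpha)$.
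\end{proposition}

\begin{proof}
Take $F=1/Z_n(\alpha)$ in Lemma~\ref{compare} and average over $S$. This
gives $\E[Z_n(\beta)/Z_n(\alpha)]\le1$. By Jensen's inequality,
\[
n\big(p_n(\beta)-p_n(\alpha)\big)
=\E\Big[\log\frac{Z_n(\beta)}{Z_n(\alpha)}\Big]\le0.\qedhere
\]
\end{proof}

\section{Exponential decay: Proof of Theorem \ref{main}}

Theorem~\ref{free} gives (a), with $p(\beta)=\gamma-\lambda(\beta)$, as
soon as $\lambda(\beta)\le\kappa$. Proposition~\ref{mono} is (b).

To prove (c), fix $\beta\in(0,\beta_0)$ and set
$G_n=\sum_{i=1}^ng(i,x_0)$. For $0\le\theta\le\beta$, define
\[
a(\theta)=\lambda(\beta)+\lambda(-\theta)-\lambda(\beta-\theta)\ge0,
\qquad
r(\theta)=\frac{\kappa\,a(\theta)}{a(\theta)+\log M}-\lambda(-\theta).
\]
For a fixed path, the mean of
$e^{\beta H_n(S)-n\lambda(\beta)-\theta G_n}$ is a product over the times
$1\le i\le n$. The $i$-th factor is $e^{\lambda(-\theta)}$ if
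$S_i\ne x_0$, and
$e^{\lambda(\beta-\theta)-\lambda(\beta)}=e^{\lambda(-\theta)-a(\theta)}$
if $S_i=x_0$. By Fubini's theorem and Lemma~\ref{visits},
\begin{equation}\label{key}
\E\big[Z_n(\beta)e^{-\theta G_n}\big]
=e^{n\lambda(-\theta)}\,\Ex\big[e^{-a(\theta)N_n}\big]
\le(1+M)\,e^{-nr(\theta)} .
\end{equation}
Now $a(0)=r(0)=0$. Since $\lambda'(0)=0$, we have $a'(0)=\lambda'(\beta)$
and
\[
r'(0)=\frac{\kappa\,\lambda'(\beta)}{\log M}>0 .
\]
We can therefore fix a small $\theta>0$ for which $r=r(\theta)>0$.

As $\E[G_n]=0$, Jensen's inequality and \eqref{key} give
\[
p_n(\beta)=\frac1n\,\E\big[\log\big(Z_n(\beta)e^{-\theta G_n}\big)\big]
\le-r+\frac{\log(1+M)}n .
\]
As $G_n/n\to0$ a.s.\ by the law of large numbers, Lemma~\ref{elem}(ii) and
\eqref{key} give
\[
\limsup_{n\to\infty}\frac1n\log Z_n(\beta)
=\limsup_{n\to\infty}\frac1n\log\big(Z_n(\beta)e^{-\theta G_n}\big)
\le-r\qquad\text{a.s.}
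\]
This proves (c). \qed

\begin{remark}
Let $c=\kappa/\log M\in(0,1]$. The choice $\theta=c\beta$ gives
$r\sim\frac12c^2\,\mathrm{Var}(g)\,\beta^2$ as $\beta\to0$. The proof in
\cite{CGHM} gives the same order $\beta^2$, with $c^2$ replaced by
$\sum_x\mu(x)^2\ge c^2$, where $\mu$ is the invariant law of the chain.
\end{remark}

\end{document}
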